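\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Intertwining operators between vector bundles on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=GL(n,D)$ with $D=\R$, $\C$ or $\HH$. We determine the intertwining operators between any two representations of $G$ induced from irreducible finite dimensional representations of maximal parabolic subgroups. They form a space of dimension at most $1$, and an explicit lattice path condition on the highest weights decides when this space is nonzero. This extends a theorem of Gourevitch and Sahi from line bundles to all irreducible homogeneous vector bundles, and to the quaternions.
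\end{abstract}

\keywords{Degenerate principal series, homogeneous vector bundle, translation functor, Radon transform. 2020 MS Classification: 22E46, 44A12}
\maketitle

\section{Introduction}

Let $D$ be one of $\R,\C,\HH$, let $d=\dim_\R D$, and let $G_n=GL(n,D)$. For $p_1+p_2=n$ let $P_{p_1,p_2}$ be the block upper triangular subgroup with Levi factor $G_{p_1}\times G_{p_2}$. Given representations $\sigma_i$ of $G_{p_i}$, we denote by $\sigma_1\times\sigma_2$ the smooth representation obtained by normalized induction from $P_{p_1,p_2}$. If the $\sigma_i$ are irreducible and finite dimensional, this is the space of sections of an irreducible homogeneous vector bundle on a Grassmannian, and every such bundle arises in this way. We find all continuous intertwining operators between two such spaces, and show that they are unique up to a scalar.

Gourevitch and Sahi \cite{GS} solved this problem for line bundles over an arbitrary local field. Over a non-archimedean field there is nothing to add, because an irreducible finite dimensional smooth representation of $GL(p)$ is then a character. Over $\R$, $\C$ and $\HH$ there are many more bundles and many more operators. The differential operators correspond to homomorphisms of generalized Verma modules, for which see Boe--Collingwood \cite{BC} and Boe--Enright--Shelton \cite{BES}. For the non-local operators we know of no classification beyond \cite{GS}. Together with \cite{GS}, our result settles the problem over every local field.

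\begin{notation}
Let $p_1+p_2=p_3+p_4=n$ with all $p_i>0$, and let $\sigma_i$ be an irreducible finite dimensional representation of $G_{p_i}$. Following \cite{GS} we put $\X=(\sigma_1,\sigma_2,\sigma_3,\sigma_4)$ and
\[
X=\sigma_1\times\sigma_2,\qquad Y=\sigma_3\times\sigma_4,\qquad H(\X)=\Hom_{G_n}(X,Y).
\]
A \emph{central twist} of $\X$ multiplies all the $\sigma_i$ by the restrictions of one character of $G_n$. It does not change $H(\X)$.
\end{notation}

We recall the parameters of an irreducible finite dimensional representation $\sigma$ of $G_p$. Its infinitesimal character (highest weight plus $\rho$) is a subset $A=\{c_1<c_2<\cdots\}$ of a coset of $\Z$ in $\C$. This set has $p$ elements if $D=\R$, and $2p$ elements if $D=\HH$. If $D=\C$ there are two $p$-element subsets $A,\bar A$ of the same coset; here the bar is only a label. There are unique irreducible representations $\eta_j$ of $D^\times$ with $\sigma\subset\eta_1\times\cdots\times\eta_p$, which we call the \emph{exponents} of $\sigma$. If $A\subset\Z$ then
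\begin{equation}\label{eta}
\eta_j(x)=x^{c_j}\sgn(x)^{\e+j-1}\quad(D=\R),\qquad \eta_j(z)=z^{c_j}\bar z^{\bar c_j}\quad(D=\C),
\end{equation}
for some $\e\in\Z/2$. For $D=\HH$, $\eta_j$ has infinitesimal character $\{c_{2j-1},c_{2j}\}$ and dimension $c_{2j}-c_{2j-1}$. The data $(A,\e)$, $(A,\bar A)$, $A$, respectively, are arbitrary and determine $\sigma$. The characters are the $\sigma$ whose sets are intervals. We write $A_i,\bar A_i,\e_i$ for the data of $\sigma_i$.

We say that $(\sigma',\sigma'')$ is a \emph{splitting} of $\sigma$ if the exponents of $\sigma$ are those of $\sigma'$ followed by those of $\sigma''$. Two families of operators are classical.

\begin{proposition}\label{std}
Call $\X$ \emph{standard} if $(\sigma_3,\sigma_4)$ is $(\sigma_1,\sigma_2)$ or $(\sigma_2,\sigma_1)$. Call $\X$ \emph{finite} if $(\sigma_2,\sigma_1)$ and $(\sigma_3,\sigma_4)$ are splittings of the same finite dimensional representation of $G_n$. In both cases $H(\X)\neq0$.
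\end{proposition}

To describe the remaining operators, call $\X$ \emph{integral} if all its sets lie in $\Z$ and $X,Y$ have the same infinitesimal character. Thus $A_1\uplus A_2=A_3\uplus A_4$ as multisets. Call the elements of multiplicity two \emph{crosses} and those of multiplicity one \emph{letters}, and let $t$ and $m$ be their numbers. Reading the letters in increasing order, define words $\lambda,\mu\in\{\vee,\wedge\}^m$ by
\[
\lambda_j=\vee\iff\text{the $j$-th letter lies in }A_1,\qquad
\mu_j=\vee\iff\text{it lies in }A_3 .
\]
For $D=\C$ the barred sets give a second pair of words $\bar\lambda,\bar\mu$, possibly of another length.

\begin{definition}\label{adm}
A \emph{height function} for $(\lambda,\mu)$ is a sequence $h_0,\dots,h_m$ of non-negative integers such that
\[
\begin{cases}
h_j=h_{j-1}+1&\text{if }(\lambda_j,\mu_j)=(\vee,\wedge),\\
h_j=h_{j-1}-1&\text{if }(\lambda_j,\mu_j)=(\wedge,\vee),\\
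h_j=h_{j-1}=0&\text{if }\lambda_j=\mu_j .
\end{cases}
\]
An integral $\X$ is \emph{admissible} if it has a height function with the following property.
\begin{enumerate}
\item[$(\R)$] Modulo $2$ we have $\e_3-\e_1\equiv\e_4-\e_2\equiv h_0$, and for each $j\in\{0,m\}$ either $h_j=0$ or $h_j\equiv\e_1+\e_2+j$.
\item[$(\C)$] The pair $(\bar\lambda,\bar\mu)$ has a height function $\bar h$ with $\bar h_0=h_0$.
\item[$(\HH)$] The number $h_0$ is even.
\end{enumerate}
\end{definition}

\begin{proposition}\label{exist}
If $\X$ is admissible then $H(\X)\ne0$.
\end{proposition}

Our main result says that this list is complete.

\begin{theorem}\label{main}
For every $\X$ we have $\dim H(\X)\le1$. Equality holds if and only if $\X$ is standard, finite, or a central twist of an admissible quadruple.
\end{theorem}

If some $p_i$ is allowed to vanish, then $X$ or $Y$ is finite dimensional. Frobenius reciprocity then gives the same bound, with equality exactly in the finite case.

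For line bundles, the Radon transforms of \cite{GS} correspond to height functions vanishing at exactly one end. The Capelli operators correspond to $\lambda=\vee^k\wedge^k$ and $h_0=h_m=0$. For an example of higher rank, the $j$-forms on $\R P^{n-1}$ have $\lambda=\wedge^j\vee\wedge^{n-1-j}$. Let $j<n-1$. The exterior derivative has $\mu=\wedge^{j+1}\vee\wedge^{n-2-j}$. For each $0<a\le j$ with $a\equiv\e_1+\e_2$, the height function $(a,a-1,\dots,1,0,\dots,0)$ gives an operator to a bundle on the Grassmannian of $(a+1)$-planes. For $a=j$ this is integration of forms over projective subspaces. A single bundle can be the source of many operators: in $\lambda=(\vee\wedge)^k$ any of the $2^k$ sets of pairs may be reversed.

The bound $\dim\le1$ fails if both parabolic subgroups are allowed to be arbitrary (Remark \ref{GL3}). We do not decide whether it holds when just one of them is maximal.

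The proof in \cite{GS} rests on Bernstein--Zelevinsky derivatives. Ours uses translation functors instead, and is independent of \cite{GS}. The idea of lowering the rank by translating to a wall comes from category $\mathcal O$ \cite{BC,ES}, and the notation $\vee,\wedge$ comes from Brundan--Stroppel \cite{BS}. What has to be added here is the behaviour at the two ends of a word. It depends on $D$ and accounts for the non-local operators. For $D=\C$, the functor of Chan and Wong \cite{CW} together with results on products of ladder representations \cite{LM,Gu} should give another route to the bound $\dim\le 1$.

In \S\ref{prel} we collect facts on induced representations. In \S\ref{trans} we use translation functors to shorten words, and prove the bound on the dimension in the integral case. In \S\ref{constr} we prove Propositions \ref{std} and \ref{exist}, and in \S\ref{pf} we show that there are no other operators.

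\section{Preliminaries}\label{prel}

\subsection{Induced representations}
We work with Casselman--Wallach representations or, equivalently, with their Harish-Chandra modules; see \cite{Wa} for the standard facts below. Let $K=K_n$ be the standard maximal compact subgroup of $G_n$. A representation is \emph{spherical} if it has a nonzero $K$-fixed vector.

The composition factors of a principal series $\eta_1\times\dots\times\eta_n$ do not depend on the order of the $\eta_j$. Its space of $K$-fixed vectors is one dimensional if all the $\eta_j$ are trivial on $K_1$, and is zero otherwise. The representation $\sigma_1\times\sigma_2$ embeds in the principal series formed from the exponents of $\sigma_1$ and $\sigma_2$, which we call its exponents.

Let $\theta(g)=w_0({}^tg)^{-1}w_0$, where $w_0$ is the antidiagonal permutation matrix, and ${}^tg$ is the transpose (the conjugate transpose if $D=\HH$). Twisting by $\theta$ and then taking the contragredient is an exact contravariant equivalence. It fixes each $\sigma_i$ and takes $\sigma_1\times\sigma_2$ to $\sigma_2\times\sigma_1$. Hence
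\begin{equation}\label{dual}
H(\X)\cong H(\X^*),\qquad \X^*:=(\sigma_4,\sigma_3,\sigma_2,\sigma_1).
\end{equation}
The words of $\X^*$ are $\mu$ and $\lambda$, in this order, with $\vee$ and $\wedge$ interchanged. So $\X^*$ and $\X$ have the same height functions, and one is admissible if and only if the other is.

If $(\sigma',\sigma'')$ is a splitting of $\sigma$, then highest weight theory, Frobenius reciprocity and the above equivalence give
\begin{equation}\label{split}
\sigma\hookrightarrow\sigma'\times\sigma'',\qquad\sigma''\times\sigma'\twoheadrightarrow\sigma .
\end{equation}

\subsection{Degenerate principal series}
Let $|g|$ be the positive character of $G_p$ with $|r\cdot1|=r^p$ for $r>0$. For $D=\R,\C$ let $\omega=\det/|\det|$. Every character is of the form $\omega^k|\cdot|^s$, where $k\in\{0,1\}$, $k\in\Z$, $k=0$ for $D=\R,\C,\HH$, respectively. For $D=\HH$ we let $\det$ denote the reduced norm $|\cdot|^2$.

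The next lemma is a small part of the known structure theory of these representations \cite{HL,Go,Pa,Sa}. We give a short proof that covers all three cases.

\begin{lemma}\label{deg}
Let $\chi_i=\omega^{k_i}|\cdot|^{s_i}$ be a character of $G_{p_i}$ for $i=1,2$. Put $k=k_1-k_2$, $\tau=s_1-s_2$ and $R=|k|+d+\frac d2|p_1-p_2|$.
\begin{enumerate}[(i)]
\item If $k_1=k_2=0$ and $\re\tau>-R$, then the spherical vector generates $\chi_1\times\chi_2$.
\item If $|\re\tau|<R$, then $\chi_1\times\chi_2$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Twisting by $\theta$, we may assume $q:=p_2\le p_1$. Up to a central twist, $\chi_1\times\chi_2$ is the space $I(k,\tau)$ of smooth functions of a $q\times n$ matrix $y$ of rank $q$ such that
\[
f(hy)=\omega(h)^{-k}|h|^{-\tau-dn/2}f(y),\qquad h\in G_q .
\]
Integration over $\{yy^*=1\}$ identifies $I(-k,-\tau)$ with its contragredient.

Let $U$ be the span of the products of $|k|$ maximal minors of $y$, conjugated if $k>0$; for $k=0$ let $U=\C$. This space is $G_n$-stable and irreducible under $K$. Put $2\alpha=\tau+|k|+dn/2$ and
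\[
f_{u,Q}(y)=u(y)\det(yQy^*)^{-\alpha},\qquad u\in U,\quad Q=Q^*>0,
\]
with the Moore determinant for $D=\HH$. The $f_{u,1}$ form a $K$-type of $I(k,\tau)$, which has multiplicity one by Frobenius reciprocity. Its $G_n$-translates include all the $f_{u,Q}$. We claim that it generates $I(k,\tau)$ if $\re\tau>-R$, that is, if $\re\alpha>d(q-1)/2$.

In this range we have the convergent integral \cite[\S VII.1]{FK}
\[
\int_{S>0}e^{-\re\tr(Qy^*Sy)}\det(S)^{\alpha-1-d(q-1)/2}\,dS=\Gamma_\Omega(\alpha)\det(yQy^*)^{-\alpha},
\]
over positive Hermitian $q\times q$ matrices, with $\Gamma_\Omega(\alpha)\ne0$. Suppose that $\varphi\in I(-k,-\tau)$ annihilates all the $f_{u,Q}$. Fix $u$, and push the measure
\[
\varphi(y)u(y)\det(S)^{\alpha-1-d(q-1)/2}\,dS\,dy\qquad(yy^*=1,\ S>0)
\]
forward by $(y,S)\mapsto y^*Sy$. The Laplace transform of the image vanishes for all $Q>0$, so the image is zero. The fibres of the map are $K_q$-orbits and the measure is $K_q$-invariant, so $\varphi u=0$. The $u\in U$ have no common zero, hence $\varphi=0$. This proves the claim and (i).

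In case (ii) the claim applies to both $I(k,\tau)$ and $I(-k,-\tau)$, and their distinguished $K$-types are dual to each other. Given a submodule, either it or its annihilator contains the distinguished $K$-type, and is therefore the whole space.
\end{proof}

Suppose $k=0$. If the interval $A_1$ lies to the right of $A_2$, in the sense that its centre does, then $\tau\ge0$. If the two intervals are nested, then $|\tau|\le\frac d2|p_1-p_2|<R$.

\begin{remark}\label{GL3}
Let $D=\R$, let $\chi=|\cdot|^{1/2}$ on $G_2$, and let $\delta$ be the kernel of $|\cdot|\times1\twoheadrightarrow\chi$. The principal series $1\times|\cdot|\times1$ contains the irreducible spherical module $\chi\times1$. It also contains the non-spherical module $1\times\delta$, with irreducible quotient $1\times\chi$. So it is the direct sum of these two submodules, and has at least two independent endomorphisms.
\end{remark}

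\section{Translation functors}\label{trans}

\subsection{Moving letters and crosses}
Let $V$ be the defining representation of $G_n$, of complex dimension $n$, $n$ or $2n$. Let $M$ have a generalized infinitesimal character, regarded as a multiset. Define $F_cM$ to be the summand of $M\otimes V$ whose generalized infinitesimal character is obtained by replacing one $c$ by $c+1$. Define $E_cM\subset M\otimes V^*$ by replacing one $c+1$ by $c$. These functors are exact, each is left and right adjoint to the other, and $M\otimes V=\bigoplus_cF_cM$; see \cite[Ch.~VII]{KV}. For $D=\C$ they change only the unbarred data. Everything below applies equally to the barred data, with $\bar V$ in place of $V$.

By Pieri's rule, $F_c\sigma=0$ unless $c\in A$ and $c+1\notin A$. In that case $F_c\sigma$ is obtained by replacing $c$ by $c+1$, and $\e$ is unchanged. The rule for $E_c$ is similar. Let $V_1\subset V$ be the subspace stabilized by $P_{p_1,p_2}$. The filtration $V_1\subset V$ gives a natural exact sequence
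\begin{equation}\label{prod}
0\to F_cM_1\times M_2\to F_c(M_1\times M_2)\to M_1\times F_cM_2\to0,
\end{equation}
and one for $E_c$ with the outer terms interchanged.

\begin{lemma}\label{move}
Suppose $X$ and $Y$ have the same infinitesimal character, in which $c$ and $c+1$ have different multiplicities. Obtain $X',Y'$ by applying the transposition $c\leftrightarrow c+1$ to each $A_i$, that is, by applying $F_c$, $E_c$ or the identity to each $\sigma_i$. Then $\Hom(X,Y)\cong\Hom(X',Y')$, and $X$ is irreducible if and only if $X'$ is.
\end{lemma}

\begin{proof}
By symmetry, let the multiplicity of $c$ exceed that of $c+1$ by $j\in\{1,2\}$. Let $T$ be tensoring with $\Lambda^jV$ followed by projection to the infinitesimal character of $X'$, and let $T^*$ be its two-sided adjoint. For $j=1$ exactly one outer term of \eqref{prod} is nonzero. For $j=2$ only the layer $V_1\otimes V/V_1$ of $\Lambda^2V$ contributes, since a copy of $c$ must be raised in each factor. In both cases $TX\cong X'$ and $T^*X'\cong X$, and the same holds for $Y$. Hence
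\[
\Hom(X',Y')\cong\Hom(X,T^*TY)\cong\Hom(X,Y).
\]
If $0\ne M\subsetneq X'=TX$, adjunction shows that $T^*M$ and $T^*(X'/M)$ are nonzero, so $X$ is reducible. The converse is proved in the same way.
\end{proof}

For the rest of this section $\X$ is integral. By Lemma \ref{move}, $\dim H(\X)$ depends only on $n$, the words and the $\e_i$. We may therefore choose any \emph{placement}, that is, any distinct integer positions for the crosses and for the letters, keeping the letters in order.

For $0\le g\le m$, \emph{gap} $g$ is the space after the first $g$ letters. In the \emph{compact placement at $g$}, the letters and crosses fill $\{0,\dots,m+t-1\}$ and all the crosses lie in gap $g$.

For $D=\R$ let $\e_i(g)\in\Z/2$ be $\e_i$ plus the number of the first $g$ letters that lie in $A_i$. Gap $g$ is \emph{good} for $X$ if $\e_1(g)=\e_2(g)$, that is, if $\e_1+\e_2+g\equiv0$. The \emph{sign} of the $j$-th letter in $X$ is $\e_i(j-1)$, where $i\in\{1,2\}$ is the index of the set containing it. Its sign in $Y$ is defined in the same way. By \eqref{eta}, a letter has the same sign in $X$ and $Y$ if and only if the two exponents at that letter coincide.

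\subsection{Deleting a pair of letters}
Place the letters $j,j+1$ at $c,c+1$, and write $E=E_c$, $F=F_c$. If $\lambda_j=\lambda_{j+1}$ then $EX=0$. Otherwise $EX$ is the product $X_0$ in which these two letters are replaced by a cross at $c$. Let $X_+$ and $X_-$ be the products with $\vee\wedge$ and $\wedge\vee$ at $j,j+1$, and with all other data those of $X$. Then \eqref{prod} reads
\begin{equation}\label{wall}
0\to X_-\xrightarrow{\ \iota\ }FX_0\xrightarrow{\ \kappa\ }X_+\to0 .
\end{equation}
We use the same notation for $Y$. If $\lambda_j\ne\lambda_{j+1}$ and $\mu_j\ne\mu_{j+1}$, we write $\X_0$ for the quadruple of $X_0,Y_0$. It has the same $p_i$ and $\e_i$ as $\X$.

Call $X$ \emph{sorted} if $\lambda=\wedge^u\vee^v$ and, for $D=\C$, also $\bar\lambda=\wedge^{\bar u}\vee^{\bar v}$. Counting the elements of $A_1$ and $A_2$ gives $u-v=\bar u-\bar v$ for $D=\C$, and $u\equiv v\equiv t\pmod 2$ for $D=\HH$. Call a sorted $X$ \emph{defective} if $uv>0$ and
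\[
\text{gap $u$ is not good}\quad(D=\R),\qquad u>\bar u\quad(D=\C),\qquad u\text{ is odd}\quad(D=\HH).
\]
In the last two cases the condition $uv>0$ is automatic.

\begin{lemma}\label{delete}
Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $\lambda_j\lambda_{j+1}=\vee\wedge$;
\item $\mu_j\mu_{j+1}=\wedge\vee$;
\item $X$ is defective and $j=u$.
\end{enumerate}
Then $E$ is injective on $H(\X)$, in case \textup{(iii)} for a suitable placement. In particular, if $H(\X)\ne0$ then $\lambda_j\ne\lambda_{j+1}$, $\mu_j\ne\mu_{j+1}$, and $H(\X)$ embeds in $H(\X_0)$.
\end{lemma}

\begin{proof}
Suppose $X$ is a quotient of some $FM$, and let $f\in H(\X)$ be nonzero. The adjoint of $FM\to X\to Y$ is a nonzero map $M\to EX\to EY$, so $Ef\neq0$. The same follows if $Y$ embeds in some $FM$. Thus \eqref{wall} gives (i) and (ii).

In case (iii) let $k=u-\bar u$ if $D=\C$, and $k=1$ otherwise. Place all the crosses to the right of the first $u-k$ letters and to the left of the last $v-k$ letters. For $D=\C$ place the barred crosses in gap $\bar u$. Take splittings $(\sigma_1',\sigma^{\rm hi})$ of $\sigma_1$ and $(\sigma^{\rm lo},\sigma_2')$ of $\sigma_2$, where $\sigma^{\rm hi}$ carries the last $v-k$ letters and $\sigma^{\rm lo}$ the first $u-k$ letters. By \eqref{split},
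\[
\sigma^{\rm hi}\times Z\times\sigma^{\rm lo}\twoheadrightarrow X,\qquad Z:=\sigma_1'\times\sigma_2' .
\]

The word of $Z$ is $\wedge^k\vee^k$. For $D=\C$ its barred word is empty. For $D=\R$ its two values of $\e$ are $\e_1$ and $\e_2+u-1$, and these are equal because gap $u$ is not good. So in the compact placement at gap $k$, $Z$ becomes a central twist of $\det^k\times1$ with blocks of equal size. This is irreducible by Lemma \ref{deg}(ii): for $D=\R,\C$ we have $\tau=k<k+d$, and for $D=\HH$ we have $\tau=2<4$. By Lemma \ref{move}, $Z$ is irreducible.

Since $\Hom(FEZ,Z)\cong\End(EZ)\neq0$, $Z$ is a quotient of $FEZ$. Moreover $F\sigma^{\rm hi}=F\sigma^{\rm lo}=0$. Hence $X$ is a quotient of $F(\sigma^{\rm hi}\times EZ\times\sigma^{\rm lo})$.
\end{proof}

Whenever $\X_0$ is defined, a height function for $\X$ has $h_{j-1}=h_{j+1}$. So if $\X$ is admissible, then so is $\X_0$. Call $j,j+1$ a \emph{reversed pair} if both (i) and (ii) hold. For a reversed pair the converse is also true, since we can insert the value $h_j=h_{j-1}+1$. Call $\X$ \emph{reduced} if it has no reversed pair, barred or unbarred.

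\begin{lemma}\label{shape}
Let $\X$ be reduced. If $H(\X)\neq0$, or if $\X$ is admissible, then
\begin{equation}\label{awb}
\lambda=\wedge^a\,w\,\vee^b,\qquad\mu=\vee^a\,w\,\wedge^b
\end{equation}
for some $a,b\ge0$ and some word $w$.
\end{lemma}

\begin{proof}
Suppose $(\lambda_j,\mu_j)=(\wedge,\vee)$ and $j>1$. The preceding pair of symbols is not $(\vee,\wedge)$, because $\X$ is reduced. Suppose it is $(\vee,\vee)$ or $(\wedge,\wedge)$. Then a height function would have $h_j=-1$, and $H(\X)=0$ by Lemma \ref{delete}(i) or (ii). So the positions with symbols $(\wedge,\vee)$ form an initial segment. In the same way, those with symbols $(\vee,\wedge)$ form a final segment.
\end{proof}

Suppose \eqref{awb} holds. If $w$ is empty, there is one height function for each $h_0\ge a$. If $w$ is nonempty, there is a unique height function, and it has $h_0=a$ and $h_m=b$. In the latter case, for $D=\R$, admissibility means
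\begin{equation}\label{realadm}
\begin{gathered}
\e_3(a)=\e_1(a),\qquad\e_4(a)=\e_2(a),\\
\text{gap $a$ is good if $a>0$},\qquad\text{gap $m-b$ is good if $b>0$}.
\end{gathered}
\end{equation}
For $D=\HH$ we have $b-a=2(p_1-p_3)$. For $D=\C$ we have $b-a=p_1-p_3=\bar b-\bar a$. It follows that $w$ and $\bar w$ have the same \emph{balance}, the number of $\vee$'s minus the number of $\wedge$'s.

\subsection{Sorted words}

\begin{proposition}\label{sorted}
Let $X$ be sorted and $H(\X)\neq0$. Then $\dim H(\X)=1$, and the following holds.
\begin{enumerate}
\item[$(\R)$] Each letter has the same sign in $X$ and in $Y$. If $t>0$ then $\e_1+\e_2=\e_3+\e_4$. If $m=0$ then $\X$ is standard.
\item[$(\C)$] The words $\mu$ and $\bar\mu$ agree in their first $\min(u,\bar u)$ symbols and in their last $\min(v,\bar v)$ symbols.
\item[$(\HH)$] We have $\mu_{j-1}=\mu_j$ for even $0<j\le u$, and $\mu_{m-j+1}=\mu_{m-j+2}$ for even $0<j\le v$.
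\end{enumerate}
\end{proposition}

\begin{proof}
First let $D=\R$, $m=0$ and $\e_1\ne\e_2$. In the compact placement, $X$ and $Y$ are irreducible by Lemma \ref{deg}(ii). Since $X$ has no one dimensional $K$-type, neither has $Y$, and so $\e_3\ne\e_4$. The assertions follow. We exclude this case from now on.

Suppose next that $X$ is not defective, for $D=\C$ on either side. Put $g=u$, unless $D=\R$ and gap $u$ is not good. In that case $uv=0$ and $m>0$, and we let $g$ be any good gap. Take the compact placement at $g$, on both sides if $D=\C$.

Now $A_1$ and $A_2$ are intervals, and either $A_1$ lies to the right of $A_2$ or they are nested. For $D=\C$ we have $\bar A_i=A_i$ for $i=1,2$. For $D=\R$ the exponents of $\sigma_i$ take the value $(-1)^{g+\e_i(g)}$ at $-1$, and this is the same for $i=1,2$. Thus after a central twist $\sigma_1$ and $\sigma_2$ are spherical characters. By Lemma \ref{deg}(i), $X$ is generated by its spherical vector, so $H(\X)$ embeds in $Y^K$. Therefore $\dim H(\X)=1$, and all the exponents of $Y$ are trivial on $K_1$.

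For $D=\R$ this means that $X$ and $Y$ have the same exponents at each position. So the signs agree and, if $t>0$, the four $\e_i(g)$ are equal. For $D=\C$ it means $A_3=\bar A_3$, so $\mu=\bar\mu$. For $D=\HH$ it means that $A_3$ and $A_4$ are disjoint unions of pairs $\{c,c+1\}$. Removing such pairs successively from the left and from the right gives the assertion.

Finally let $X$ be defective, and delete the letters $u,u+1$ using Lemma \ref{delete}(iii). For $D=\C,\HH$ the assertions follow by induction. For $D=\R$, gap $u-1$ is good for $X_0$, and $\X_0$ has a cross. By the previous case the four $\e_i(u-1)$ are equal. Their common value is the sign of each deleted letter, both in $X$ and in $Y$. Deletion changes the signs of all later letters by $1$, both in $X$ and in $Y$. So the assertions hold for $\X$.
\end{proof}

\begin{corollary}\label{one}
If $\X$ is integral then $\dim H(\X)\le1$. In particular $\End(X)=\C$.
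\end{corollary}

\begin{proof}
Apply Lemma \ref{delete}(i) until $X$ is sorted, and then Proposition \ref{sorted}.
\end{proof}

\section{Construction of intertwining operators}\label{constr}

\begin{proof}[Proof of Proposition \ref{std}]
The standard intertwining integral from $\sigma_1|\cdot|^s\times\sigma_2$ to $\sigma_2\times\sigma_1|\cdot|^s$ continues meromorphically in $s$ and is not identically zero \cite{KS,VW}. Its leading Laurent coefficient at $s=0$ is a nonzero intertwining operator. Together with the identity, this covers the standard case. The finite case follows by composing the two maps in \eqref{split}.
\end{proof}

The next lemma inserts a pair of letters. We use the notation of \eqref{wall}.

\begin{lemma}\label{insert}
Suppose $\Hom(X_0,Y_0)\ne0$.
\begin{enumerate}[(i)]
\item We have $\Hom(X_+,Y_-)\ne0$.
\item If $E$ is injective on $\Hom(X_-,Y_+)$, then $\Hom(X_-,Y_-)$ and $\Hom(X_+,Y_+)$ are both nonzero.
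\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the quadratic Casimir element of the copy of $\mathfrak{gl}$ acting on $V$, minus its common eigenvalue on $X_\pm$ and $Y_\pm$. On $FX_0$ we have $N=\iota\partial\kappa$ for some $\partial:X_+\to X_-$.

We first check that $\partial\ne0$; this is the familiar construction of first order operators from the Casimir element, as in \cite{CS}. Write $X_0=\sigma\times\sigma'$. Then $FX_0$ is induced from a subquotient $U$ of $(\sigma\otimes\sigma')\otimes V$, with submodule $F\sigma\otimes\sigma'$ and quotient $\sigma\otimes F\sigma'$. The nilradical $\mathfrak n=\Hom(V/V_1,V_1)$ maps the Levi component $\sigma\otimes F\sigma'$ onto $\sigma\otimes V_1\otimes\sigma'$. So it acts nontrivially on $U$. Modulo the enveloping algebra of the Levi subalgebra, $N=2\sum Z_iZ_i'$ for dual bases $Z_i$ of $\mathfrak n$ and $Z_i'$ of $\bar{\mathfrak n}$. For a section $\varphi$ with $\varphi(1)=0$ we get
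\[
(N\varphi)(1)=2\sum Z_i\cdot(Z_i'\varphi)(1).
\]
The vectors $(Z_i'\varphi)(1)\in U$ can be prescribed arbitrarily, so $N\ne0$.

Let $f:X_0\to Y_0$ be nonzero. By adjunction and Corollary \ref{one}, a nonzero map $\alpha:X_\pm\to FX_0$ corresponds to a nonzero scalar in $\End(X_0)$. Then $Ff\circ\alpha$ corresponds to a nonzero multiple of $f$, so $Ff\circ\alpha\neq0$. In the same way $\beta\circ Ff\ne0$ for every nonzero $\beta:FY_0\to Y_\pm$.

In particular $Ff\circ\iota\partial:X_+\to FY_0$ is nonzero. Its image lies in $Y_-$, since $Ff\circ\iota\partial\kappa=N\circ Ff$. This proves (i).

For (ii) let $\gamma=\kappa\circ Ff\circ\iota:X_-\to Y_+$. We have just seen that $\gamma\partial=0$. By Lemma \ref{delete}(i), $E\partial$ is a nonzero endomorphism of $X_0$, so it is invertible. Hence $E\gamma=0$, and so $\gamma=0$. Therefore $Ff$ induces maps $X_-\to Y_-$ and $X_+\to Y_+$. They are nonzero, as we see by taking $\alpha=\iota$ and $\beta=\kappa$.
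\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
We use induction on the total number of letters. If $\X$ has a reversed pair, then $\X_0$ is admissible and Lemma \ref{insert}(i) applies. So let $\X$ be reduced, with words as in \eqref{awb}. For $D=\C$ we may assume that $w$ is at least as long as $\bar w$. There are three cases.

\smallskip\noindent\emph{Case 1: $w$ is empty.}
Then $A_3=A_2$ and $A_4=A_1$, and similarly for the barred sets. So for $D=\C,\HH$, $\X$ is standard. Let $D=\R$. Here $h_j\equiv h_0+j$ for all $j$. If $h_0>0$ or $h_m>0$, admissibility gives $h_0\equiv\e_1+\e_2$, so $(\e_3,\e_4)=(\e_2,\e_1)$. Otherwise $m=0$ and $Y=X$. Again $\X$ is standard, and Proposition \ref{std} applies.

\smallskip\noindent\emph{Case 2: $w$ contains both symbols.}
Choose two adjacent distinct symbols in $w$. Then $(X,Y)$ is $(X_+,Y_+)$ or $(X_-,Y_-)$, and $H(\X_0)\neq0$ by induction. Let $\X'$ be the quadruple of $X_-,Y_+$. By Lemma \ref{insert}(ii) it suffices to show that $E$ is injective on $H(\X')$ in some placement. We may assume $H(\X')\ne0$.

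Since $\X'$ is reduced, Lemma \ref{shape} forces $w$ to have length $2$. The words of $\X'$ are then
\[
\lambda'=\wedge^{a+1}\vee^{b+1},\qquad\mu'=\vee^{a+1}\wedge^{b+1}.
\]
By Lemma \ref{delete}(iii) we are done if $X_-$ is defective.

For $D=\HH$ it is defective because $a$ is even. For $D=\R$, if $a=b=0$ then $Y=X$ and there is nothing to prove. Otherwise one of the gaps $a$, $a+2$ is good by \eqref{realadm}. So gap $a+1$ is not good, and $X_-$ is defective.

For $D=\C$ the word $\bar w$ has balance zero, so its length is $0$ or $2$. Suppose it is $2$. Then $\bar a=a$ and $\bar b=b$. Applying \eqref{dual} to $\X'$ if necessary, we may assume $\bar w=\wedge\vee$. Then $\bar\lambda=\lambda'$, and Proposition \ref{sorted} gives $\bar\mu=\mu'$, which is false. So $\bar w$ is empty. Then $\bar a\le\bar h_0=h_0=a$, and $X_-$ is defective.

\smallskip\noindent\emph{Case 3: $w$ is nonempty and constant.}
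By \eqref{dual} we may assume that $w$ consists of $\vee$'s. For $D=\C$, comparing balances gives $\bar w=w$, and so $\bar a=a$, $\bar b=b$. For $D=\HH$ the numbers $a,b,t,m$ are all even.

Let $W$ be the product with the same letters and crosses and with word $\vee^m$. For $D=\C$ give it the barred word $\vee^m$, and for $D=\R$ give it the signs $\e_3,\e_4$. If $t=0$, then $W$ has a single factor and is irreducible. If $t>0$, take a compact placement, at a good gap if $D=\R$ and at the same gap on both sides if $D=\C$. Then $W$ is induced from two characters with nested intervals and $k=0$. So $W$ is irreducible in every placement, by Lemmas \ref{deg}(ii) and \ref{move}. It therefore suffices to show that $\Hom(X,W)$ and $\Hom(W,Y)$ are nonzero, and we may use a different placement for each.

If $a=0$ then $X=W$. If $a>0$, take the compact placement at gap $a$. For $D=\R$ the four $\e_i(a)$ are equal, by \eqref{realadm}. Thus in every case, after a common central twist, $X$ and $W$ are induced from spherical characters and have the same exponents up to order. So they have the same spherical composition factor, namely $W$. By Lemma \ref{deg}(i) every irreducible quotient of $X$ is spherical. Hence $W$ is a quotient of $X$.

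If $b=0$ then $Y=W$. If $b>0$, take the compact placement at gap $m-b$. As before, after a twist $Y$ and $W$ are spherical and have the same exponents. This time Lemma \ref{deg}(i) applies to the contragredient of $Y$. So every irreducible submodule of $Y$ is spherical, and $W$ embeds in $Y$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

\begin{lemma}\label{nonint}
Suppose that $H(\X)\ne0$ and that no central twist of $\X$ is integral. Then $\X$ is standard and $\dim H(\X)=1$.
\end{lemma}

\begin{proof}
The infinitesimal characters of $X$ and $Y$ agree, so $A_1$ and $A_2$ lie in different cosets of $\Z$. Hence $\sigma_3,\sigma_4$ have the same infinitesimal characters as $\sigma_1,\sigma_2$, in some order.

The moves of Lemma \ref{move} act on the two cosets independently, and they preserve the property of being standard. Use them to make $A_1$ and $A_2$ intervals, with $\bar A_i=A_i$ if $D=\C$. For $D=\R$, shifting an interval by $1$ multiplies the character by $\det$. So in all cases we can arrange that $k=0$ and $\re\tau\ge0$ in Lemma \ref{deg}. After a central twist, $X$ is generated by a spherical vector. Therefore $\dim H(\X)=1$, and the characters $\sigma_3,\sigma_4$ are spherical. A spherical character is determined by its infinitesimal character, so $\X$ is standard.
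\end{proof}

\begin{proposition}\label{nec}
If $\X$ is integral and $H(\X)\ne0$, then $\X$ is admissible or finite.
\end{proposition}

\begin{proof}
By Lemma \ref{delete} we may delete reversed pairs until $\X$ is reduced. This does not affect admissibility. Then \eqref{awb} holds by Lemma \ref{shape}.

If $w$ is nonempty, Lemma \ref{delete}(i) and (ii) also allow us to delete adjacent distinct symbols from $w$. We do so as long as $w$ stays nonempty. This changes neither $a$, $b$ nor admissibility, and it leaves a word $w$ that is constant or of length $2$. Applying \eqref{dual} if $w=\vee\wedge$, we may assume
\begin{equation}\label{wsorted}
w=\wedge^i\vee^{i'},\qquad\text{so that}\quad\lambda=\wedge^{a+i}\vee^{i'+b}.
\end{equation}
This also covers empty $w$, with $i=i'=0$.

\smallskip\noindent\emph{The case $D=\HH$.}
If $w$ is empty, choose any even $h_0\ge a$. Otherwise we must show that $a$ is even. Suppose $a$ is odd, so that $b$ is odd too. If $i>0$, Proposition \ref{sorted} gives $\mu_a=\mu_{a+1}$, whereas these symbols are $\vee$ and $\wedge$. If $i'>0$, we get the same contradiction at the other end.

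\smallskip\noindent\emph{The case $D=\C$.}
We claim that $\bar a\le a$ if $w$ is nonempty. By symmetry, it will follow that $a\le\bar a$ if $\bar w$ is nonempty. The two statements together allow us to choose $h_0=\bar h_0=\max(a,\bar a)$.

To prove the claim, assume \eqref{wsorted} and delete pairs $\vee\wedge$ from $\bar w$ until $X$ is sorted. Suppose $\bar a>a$, so that also $\bar b>b$. If $i>0$, then $a+1\le\min(u,\bar u)$, and Proposition \ref{sorted} gives $\mu_{a+1}=\bar\mu_{a+1}$. But $\mu_{a+1}=\wedge$ and $\bar\mu_{a+1}=\vee$. If $i'>0$, we get the same contradiction at the other end.

\smallskip\noindent\emph{The case $D=\R$.}
By Proposition \ref{sorted}, each letter has the same sign in $X$ and $Y$, and $\e_1+\e_2=\e_3+\e_4$ if $t>0$.

Suppose $w$ is empty. If $m=0$, then $\X$ is standard. Otherwise, comparing signs gives $\e_3=\e_2$ if $a>0$, and $\e_4=\e_1$ if $b>0$. If $ab=0$ then $t>0$, because $p_1,p_2>0$. So both equalities hold in any case, and again $\X$ is standard. A standard integral quadruple is admissible: take $h=0$ if $Y=X$, and otherwise take $h_0$ large with $h_0\equiv\e_1+\e_2$.

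Suppose $w$ is nonempty. A symbol $\vee$ in $w$ gives $\e_3(a)=\e_1(a)$, and a symbol $\wedge$ gives $\e_4(a)=\e_2(a)$. If $w$ contains both symbols, or if $t>0$, then both equalities hold. They then hold at gap $m-b$ as well. If $a>0$, the $a$-th letter gives $\e_2(a)=\e_3(a)$, so gap $a$ is good. If $b>0$, the letter $m-b+1$ gives $\e_1(m-b)=\e_4(m-b)$, so gap $m-b$ is good. This is \eqref{realadm}, so $\X$ is admissible.

There remains the case where $t=0$ and $w$ is nonempty and constant. Each deletion creates a cross, so none has taken place and we are dealing with the original $\X$. By \eqref{dual} we may assume that $w$ consists of $\vee$'s. The signs alternate along the first $m-b$ letters, which lie in $A_3$, and along the last $m-a$ letters, which lie in $A_1$. These two ranges overlap, so the signs alternate throughout. By \eqref{eta} the common exponents of $X$ and $Y$, in increasing order, are those of a finite dimensional representation of $G_n$. Both $(\sigma_2,\sigma_1)$ and $(\sigma_3,\sigma_4)$ are splittings of it, so $\X$ is finite.
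\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{one} and Lemma \ref{nonint} give the bound on the dimension. The listed conditions are sufficient by Propositions \ref{std} and \ref{exist}. They are necessary by Lemma \ref{nonint} and Proposition \ref{nec}.
\end{proof}

\end{document}
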